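# Kleene Algebra with Dynamic Tests and Definable Operations: Decidability over Finite Models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend Kleene algebra with dynamic tests by arbitrary operations on relations that are definable both in Datalog and in monadic second-order logic. We prove that the equational theory of finite relational models is decidable, uniformly in the added operations, although the finite model property fails. The same holds for finite satisfiability when such queries, of any arity, are nested with guarded negation. Both results follow from a computable bound on finite countermodels for every homomorphism-closed query of bounded width and finite index.

## 1 Introduction

Kleene algebra with dynamic tests adds to regular expressions an antidomain operator $e^\bot$, which tests that the program $e$ has no terminating run. Sedlár [22] proves relational completeness and EXPTIME-completeness for the resulting algebra $\mathsf{aKAT}$, a one-sorted form of Propositional Dynamic Logic ($\mathsf{PDL}$). With domain in place of antidomain, the theory is PSPACE-complete, even in the presence of loop tests and converse [17].

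In these cases an invalid equation fails in a finite model. This is no longer so when antidomain is combined with an operation that detects cycles. The equation
$$\big(\mathtt a^*\cdot(\mathtt a^\bot+((\mathtt a\cdot\mathtt a^*)\cap\mathtt 1))\big)^{\bot}=\mathtt 0$$
says that every state leads to a deadlock or a cycle. It holds in all finite models and fails for the successor relation on $\mathbb N$. Which operations can be added to $\mathsf{aKAT}$ so that equivalence over finite models stays decidable?

Over arbitrary models there is a general method for such questions: unravel the model and use the decidability of monadic second-order logic (MSO) on trees. Over finite models, decidability has been obtained one logic at a time. It is known for the two-way $\mu$-calculus and guarded fixpoint logics [7, 1, 2], for conjunctive queries under guarded constraints [20, 3], for unary negation with transitive relations [10], and for one-way path queries under $\mathcal{ALC}$ constraints [14]. Closest to our setting, Bednarczyk and Swoboda [4] treat $\mathsf{PDL}$ with loop tests when every negated non-atomic loop has the form $\mathrm{loop}(\pi^+)$. They record as open the finite satisfiability problems for full $\mathsf{PDL}$ with loops [9], with intersection [13], and for related transitive closure logics [11].

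We give a general answer. *Any operations definable both in Datalog and in MSO can be added* (Theorem 3). More generally, such queries can be nested with guarded negation over any relational signature (Theorem 2). Neither definability condition can simply be dropped.

Intersection, converse and transitive closure are among the simplest instances. The class also allows fixed points with unguarded parameters, and recursion that passes through intersection an unbounded number of times. It contains the nested monadically defined queries of [21], and it is not contained even in the nested guarded queries of [8]; see Bodirsky, Knäuer and Rudolph [6].

Our main technical result (Theorem 1) refers to no syntax for the query. It uses only that the query has witnesses of bounded treewidth and that finitely much information about it passes through a small separator. We record this information by Myhill–Nerode types, in the spirit of [6]. A finite model gives a network of types without infinite strict chains of entailments, and Bojańczyk's theorem [7] shrinks this network. We then treat classes of mutually entailing conditions as additional elements, much as cosets are treated by Herwig and Lascar [15]. Finally, we pass to a finite cover in which every small configuration of these elements lifts to a tree. The cover is built from Otto's acyclic groups [18].

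Section 2 defines the extended language, and Section 3 eliminates dynamic tests. Types and networks are the subjects of Sections 4 and 5. Section 6 bounds the size of countermodels, and Section 7 derives the decidability results. The covers are constructed in the appendix.

## 2 Tame operations

This section specifies the admissible operations (Sect. 2.1) and the expressions built from them (Sect. 2.2).

### 2.1 Queries

Unless stated otherwise, structures are finite and have a finite relational signature with symbols of positive arity. A *query* assigns to each structure a relation of fixed arity on its universe. A query of arity $0$ is *Boolean* and is identified with a class of structures.

A *Datalog program* is a finite set of rules $P(\bar z)\leftarrow\beta_1\wedge\dots\wedge\beta_m$, where $P$ is an auxiliary symbol and the $\beta_i$ are atoms. Variables range over the universe. The program defines the query given by a chosen *goal* symbol in its least solution. Such queries are preserved by homomorphisms.

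MSO quantifies over sets of elements. The logic $\mathrm{MSO}_2$, a variant of guarded second-order logic, also quantifies over subsets of the relations of the structure.

**Definition 1.** A query is *tame* if it is defined on finite structures both by a Datalog program and by an $\mathrm{MSO}_2$ formula. An operation $\Omega(R_1,\dots,R_n)$ on binary relations is a *tame operation* if, as a binary query, it is defined both by a Datalog program and by an MSO formula.

Algorithms receive both definitions, which are assumed to agree. Tame operations are closed under composition, by substitution of programs and of formulas.

Sum, product, star, intersection, converse and the constants $\mathtt 0,\mathtt 1$ are tame. So are *recursive tests*. If $\Omega(\bar R,S)$ is tame, there is a least subset $P$ of the identity relation that equals the domain test of $\Omega(\bar R,P)$. In Datalog it is obtained by adding the rule $P(x,x)\leftarrow\mathit{goal}(x,y)$. In MSO it is obtained by intersecting all prefixed points. An example is the least solution of
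$$P=\big((R+P\cdot S)^*\cdot T\big)\cap\mathtt 1,$$
in which $S$-steps become enabled by loops made of steps enabled earlier.

### 2.2 Expressions

**Definition 2.** *Expressions* over an action alphabet $\Sigma$ and a propositional alphabet $\Pi$ are given by
$$e:=\mathtt a\in\Sigma\mid\mathtt p\in\Pi\mid e^\bot\mid\Omega(e_1,\dots,e_n),$$
where $\Omega$ is a tame operation. We write $e^\top$ for $e^{\bot\bot}$.

A relational model interprets actions as binary relations on a nonempty set, and propositions as subsets of the identity. The expression $e^\bot$ denotes the set of pairs $(x,x)$ such that $x$ is outside the domain of $e$. Two expressions are *finitely equivalent* if they denote the same relation in every finite model. The language of $\mathsf{aKAT}$ is the case where the operations are $\mathtt 0,\mathtt 1,+,\cdot$ and ${}^*$.

## 3 Elimination of dynamic tests

We now reduce finite equivalence to a problem about a single Boolean query.

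**Definition 3.** A *specification* over a signature $\tau$ consists of definitions
$$N_i(\bar x)\leftrightarrow\alpha_i(\bar x)\wedge\neg Q_i(\bar x)\qquad(1\le i\le\ell)$$
and a tame Boolean query $Q_0$ over $\tau\cup\{N_1,\dots,N_\ell\}$. Here $Q_i$ is a tame query over $\tau\cup\{N_1,\dots,N_{i-1}\}$. The guard $\alpha_i$ is an atom over the same signature whose variables are exactly $\bar x$, or is $x=x$ when $\bar x=x$. The specification is *finitely satisfiable* if some nonempty finite $\tau$-structure, expanded by the definitions, satisfies $Q_0$.

**Lemma 1.** *From expressions $e,f$ one can compute a specification that is finitely satisfiable iff $e$ and $f$ are not finitely equivalent.*

*Proof.* Take a fresh proposition $\mathtt p$ and put
$$g=(e\cdot\mathtt p)^\top\cdot(f\cdot\mathtt p)^\bot+(f\cdot\mathtt p)^\top\cdot(e\cdot\mathtt p)^\bot.$$
If $e$ and $f$ agree, then $g$ is empty. If they differ at $(x,y)$, then $g$ is nonempty when $\mathtt p$ holds only at $y$.

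List the antidomain subexpressions of $g$ as $g_1^\bot,\dots,g_\ell^\bot$, inner ones first. Obtain $h^\circ$ from a subexpression $h$ by reading each outermost $g_i^\bot$ as a proposition $N_i$. This is a composition of tame operations. Define $N_i(x)\leftrightarrow x=x\wedge\neg\exists y\,g_i^\circ(x,y)$, and let $Q_0$ be $\exists xy\,g^\circ(x,y)$. ∎

**Definition 4.** A *rule sentence* is a conjunction of an existential positive sentence $\psi_0$ and finitely many *rules* $\forall\bar x(\alpha\to\psi)$. Here $\alpha$ is a relational atom with variables $\bar x$, and $\psi$ is existential positive with free variables among $\bar x$. Equality is allowed in $\psi_0$ and $\psi$.

**Lemma 2.** *From a specification one can compute a rule sentence $\phi$ and a tame Boolean query $Q$ such that the specification is finitely satisfiable iff $\phi$ has a finite model outside $Q$.*

*Proof.* Give the programs for $Q_0,\dots,Q_\ell$ disjoint auxiliary symbols and goals $G_0,\dots,G_\ell$. Add a unary symbol $D$, a binary symbol $\succ$, and, for each auxiliary $P$, a symbol $P^+$ with one more argument. Replace guards $x=x$ by $D(x)$.

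Let $\psi_0$ be $\exists x\,D(x)\wedge\exists t\,G_0^+(t)$. The rules are:

- $R(\bar x)\to\bigwedge_jD(x_j)$, for $R\in\tau\cup\{N_1,\dots,N_\ell\}$;
- $N_i(\bar x)\to\alpha_i(\bar x)$ and $\alpha_i(\bar x)\to N_i(\bar x)\vee\exists t\,G_i^+(t,\bar x)$;
- $P^+(t,\bar x)\to\bigvee\exists t'\bar y\,\big(t\succ t'\wedge\bigwedge_jD(y_j)\wedge\bar x=\bar z\wedge\beta^+\big)$.

The last disjunction ranges over the Datalog rules $P(\bar z)\leftarrow\beta$. The tuple $\bar y$ lists the variables of the rule, and $\beta^+$ replaces each auxiliary atom $P'(\bar u)$ by $P'^+(t',\bar u)$.

Let $Q$ say that $\succ$ has a cycle, or that $D$ is nonempty and, in the substructure on $D$, some tuple satisfies both $N_i$ and $Q_i$ for some $i\ge1$. This query is tame.

In a finite model of $\phi$ outside $Q$, induction along $\succ$ shows that $P^+(t,\bar x)$ implies $P(\bar x)$ in the substructure on $D$. This substructure therefore satisfies $Q_0$ and the definitions of the $N_i$.

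Conversely, take a model of the specification as $D$. Adjoin a sufficiently long initial segment of $\mathbb N$, ordered by $\succ$. Let $P^+(t,\bar x)$ mean that $P(\bar x)$ is derived within $t$ rounds. The result is a model of $\phi$ outside $Q$. ∎

## 4 Types

This section studies the information about a query that passes through a separator. We fix a class $Q$ of finite structures closed under homomorphisms, and we admit the empty structure.

Let $\bar a$ in $A$ and $\bar b$ in $B$ be tuples of equal length, possibly with repetitions. The *gluing* $A\oplus B$ along these tuples is the disjoint union with each $a_i$ identified with $b_i$. We use the same names for elements and their images in a gluing.

**Definition 5.** The *type* of $\bar a$ in $A$ is the class of *contexts*
$$\mathrm{tp}(A,\bar a)=\{(C,\bar c)\mid A\oplus C\in Q\},$$
where the gluing is along $\bar a$ and $\bar c$. Its *arity* is $|\bar a|$. The query has *finite index* if there are finitely many types of each arity. It has *width at most $k$* if every member of $Q$ receives a homomorphism from a member of $Q$ that has a tree decomposition with sets of size at most $k$.

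**Lemma 3.** *For tame $Q$, bounds on its width and on the number of types of any given arity are computable.*

*Proof.* Take a derivation tree for the goal in $A$. Make a separate copy of each rule instance, and identify adjacent copies along the auxiliary fact that links them. The resulting structure is in $Q$ and maps to $A$. The derivation tree is a tree decomposition of it, so the maximal number of variables in a rule bounds the width.

For types, represent structures by their incidence structures, which have an additional element for each fact. The $\mathrm{MSO}_2$ definition becomes an MSO sentence, and we can allow several elements to represent the same fact. Gluing is a disjoint union followed by identification of named elements. By the Feferman–Vaught theorem for MSO [16], the theories of the two pointed incidence structures, up to a computable quantifier rank, determine whether their gluing is in $Q$. The number of these theories is computably bounded. ∎

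We use two consequences of the definition of a type without further mention. First, $\mathrm{tp}(A,\bar a)\subseteq\mathrm{tp}(B,h\bar a)$ for every homomorphism $h:A\to B$. Second, suppose a fixed $B$ is glued to $A$ along some entries of $\bar a$. Then the type of a tuple made of entries of $\bar a$ and elements of $B$ depends on $A$ only through $\mathrm{tp}(A,\bar a)$. Indeed, $B$ together with any further context forms a context for $(A,\bar a)$.

A homomorphism is *conservative* if it preserves the type of every tuple. The empty tuple and the empty context show that such a map reflects membership in $Q$.

**Lemma 4 (Absorption).** *If $\mathrm{tp}(B,\bar b)\subseteq\mathrm{tp}(A,\bar a)$, then $A\to A\oplus B$ is conservative.*

*Proof.* Glue a context $C$ to any tuple of $A$, and suppose that $C\oplus A\oplus B\in Q$. Then $(C\oplus A,\bar a)$ belongs to the type of $\bar b$. So we may replace $B$ by a second copy of $A$, glued along $\bar a$, and remain in $Q$. Folding the two copies together is a homomorphism to $C\oplus A$. Hence $C\oplus A\in Q$. ∎

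**Lemma 5.** *Place structures at the nodes of a finite tree, and glue adjacent structures along tuples of equal type. Then the gluing of any connected subtree maps conservatively to the whole gluing.*

*Proof.* Attach one structure at a time. By induction, each structure already attached maps conservatively to the current gluing. The next two tuples to be identified therefore have equal types, and Lemma 4 applies to both sides. To obtain the statement, attach the nodes of the given subtree first. ∎

**Definition 6.** A *condition of degree $m$* over $A$ is a pair $(\sigma,\bar z)$, where $\bar z$ is a tuple in $A$ and $\sigma$ is a type of arity $m+|\bar z|$. A tuple $\bar x\in A^m$ *satisfies* it if $\sigma\subseteq\mathrm{tp}(A,\bar x\bar z)$.

Choose $(S,\bar x\bar y)$ of type $\sigma$, and glue $S$ to $A$ along $\bar y$ and $\bar z$. We say that $(\sigma,\bar z)$ *entails* a condition $(\sigma',\bar z')$ of the same degree if
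$$\sigma'\subseteq\mathrm{tp}(S\oplus A,\bar x\bar z').$$

Entailment depends only on $\sigma$, $\sigma'$ and $\mathrm{tp}(A,\bar z\bar z')$.

**Lemma 6.** *The condition $(\sigma,\bar z)$ entails $(\sigma',\bar z')$ iff, for every homomorphism $h:A\to B$, each tuple of $B$ satisfying $(\sigma,h\bar z)$ satisfies $(\sigma',h\bar z')$. In particular, entailment is a preorder.*

*Proof.* From right to left, take $B=S\oplus A$. Conversely, let $\bar b$ satisfy $(\sigma,h\bar z)$. Gluing $S$ to $B$ along $\bar x\bar y$ and $\bar b\,h\bar z$ is conservative over $B$, by Lemma 4. The result receives a homomorphism from $S\oplus A$ sending $\bar x\bar z'$ to $\bar b\,h\bar z'$. So $\sigma'\subseteq\mathrm{tp}(B,\bar b\,h\bar z')$. ∎

## 5 Networks

We first state the covering lemma that we need (Sect. 5.1). We then describe a finite countermodel by a network of bounded size (Sect. 5.2).

### 5.1 Token graphs

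A *token graph* is a directed multigraph in which each node has its own finite set of *tokens*. Each edge has a partial injection from the tokens of its source to those of its target. The edge *carries* the tokens in the domain and range of this map. Tokens are *equivalent* if they are related by the equivalence relation generated by these maps.

A graph *over* $H$ is a directed multigraph with a morphism to $H$. Its tokens and injections are copied from $H$. Paths, forests and connectedness ignore edge directions.

**Definition 7.** A *lift* of a set $U$ of nodes of $K$ is a finite forest over $K$ with a chosen node over each member of $U$, such that equivalent tokens at nodes of $U$ have equivalent copies at the chosen nodes. For $n\ge1$, the graph $K$ is *$n$-acyclic* if every set of at most $n$ nodes has a lift.

In a forest, two tokens are equivalent iff the simple path between their nodes takes one to the other. Hence distinct tokens at a node of an $n$-acyclic graph are inequivalent. If $K$ is connected, any lift can be made a tree by joining its components along paths of $K$.

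**Lemma 7 (Covers).** *Given a finite token graph $H$, a node $v$ and $n\ge1$, one can compute a finite connected $n$-acyclic graph $K$ over $H$ such that:*

1. *some node lies over $v$;*
2. *for each node $u$ of $K$, every edge leaving the image of $u$ is the image of an edge leaving $u$.*

*Proof.* The construction is given in Appendix A. ∎

### 5.2 The networks of a finite model

Fix a rule sentence $\phi$ and a finite model $M\notin Q$ of $\phi$. Let $w$ be the number of variables of $\phi$, renamed so that none is quantified twice. Let $k\ge1$ bound both the width of $Q$ and the arities in the signature. Suppose there are at most $r$ types of each arity up to $k+w$.

A *bag* is a tuple of at most $w$ distinct elements of $M$. Its *label* consists of its type and the substructure it induces, viewed as a structure on its positions. We fix one representative bag for each label.

**Definition 8.** A *network* is a directed multigraph whose nodes have labels. Each edge has a partial injection between the positions of its ends, matching subtuples of equal type in the representative bags. The network is *saturated* if:

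1. the substructure at some node satisfies $\psi_0$;
2. whenever positions at a node satisfy the premise of a rule $\alpha\to\psi$, some outgoing edge takes them to positions satisfying $\psi$ in the substructure at its target.

The *conditions at a node* are the conditions $(\sigma,\bar z)$ over $M$ of degree $1,\dots,k$, where $\bar z$ lists distinct entries of the node's representative bag.

A *walk* is a sequence of nodes with conditions, made of two kinds of step. The first passes to an entailed condition at the same node. It is *strict* if the converse entailment fails. The second crosses, in either direction, an edge that matches all entries of $\bar z$. It keeps $\sigma$ and replaces $\bar z$ by the matching tuple.

**Lemma 8.** *There are a saturated network $H$ and a number $\rho$ such that every walk in $H$ has at most $\rho$ strict steps. The size of $H$ and the number $\rho$ are computably bounded in terms of the signature, $\phi$, $k$ and $r$.*

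*Proof.* Take all bags of $M$ as nodes, and join each ordered pair by the injection matching equal elements. This network is saturated. Read each condition over the actual bag at its node. Entailments are unchanged, since they depend only on types, and crossing an edge now leaves the condition unchanged. There are finitely many such conditions over $M$. By Lemma 6, no walk has infinitely many strict steps.

Regard labels as propositions and partial injections as actions. A formula of the two-way modal $\mu$-calculus says that the connected component of the current node is a saturated network with no such walk. Indeed, the labelling and rule requirements are local, and the existence of such a walk is a Büchi property of the product with the finite set of conditions. The numbers of labels, injections and conditions are computably bounded, and hence so is the length of the formula.

Finite satisfiability for the two-way $\mu$-calculus is decidable [7, 1]. Consequently the size of a smallest finite model is computably bounded in the length of the formula. Let $H$ be the relevant component of such a model. Let $\rho$ be its number of pairs of a node and a condition. A walk with more than $\rho$ strict steps would contain a cycle with a strict step, which could be repeated forever. ∎

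We make a network into a token graph as follows. The tokens at a node are its positions and its classes of mutually entailing conditions. An edge acts on positions by its injection. It acts on a class if some member can cross the edge, and then sends it to the class of the resulting condition. This is well defined and injective, because the matched subtuples have equal types and so give the same entailments.

## 6 Small countermodels

We now turn a sufficiently acyclic cover of $H$ into a countermodel. Put
$$n_0=2k(\rho+1),\qquad n=r(k+1)^kn_0.$$
Apply Lemma 7 to $H$, to $n$, and to a node satisfying $\psi_0$. The resulting $K$ is a saturated network. Its walks project to walks of $H$, so they have at most $\rho$ strict steps.

For a finite tree $F$ over $K$, take a copy $M_f$ of $M$ for each node $f$, with its representative bag. Glue these copies along the positions matched by the edges, and call the result $M_F$. Lemma 5 applies to this gluing. Equivalent positions of $F$ name the same element of $M_F$. By Lemma 6, conditions with equivalent tokens in $F$ are satisfied by the same tuples of $M_F$.

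Let $\bar p=(p_1,\dots,p_m)$ be positions at arbitrary nodes of $K$, where $1\le m\le k$. An *occurrence* of $\bar p$ is a tuple $\bar x$ in some $M_F$ such that each $x_j$ is named by a position over $p_j$. A tree lift of a set containing the nodes of $\bar p$ gives an occurrence through its chosen nodes.

The next lemma shows that boundedly many nodes suffice to secure the type of an occurrence, however large its tree is.

**Lemma 9 (Compression).** *For every occurrence $\bar x$ of $\bar p$ in $M_F$, there is a set $U$ of at most $n_0$ nodes of $K$, containing the nodes of $\bar p$, with the following property. If a tree $F'$ is a lift of a superset of $U$, and $\bar x'$ is the occurrence it gives, then*
$$\mathrm{tp}(M_F,\bar x)\subseteq\mathrm{tp}(M_{F'},\bar x').$$

*Proof.* Let $f_j$ be the node of the position naming $x_j$, and root $F$ at $f_1$. For a node $f$, let $J(f)$ be the set of those $j$ for which $f_j$ is $f$ or a descendant of $f$. Call $f$ *relevant* if $J(f)\ne\emptyset$.

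For relevant $f$, let $\bar x_f$ be the subtuple indexed by $J(f)$. Let $\bar z_f$ be the tuple shared with the parent of $f$, empty at the root. Define
$$\mu_f=\big(\mathrm{tp}(M_F,\bar x_f\bar z_f),\ \bar z_f\big).$$
This is a condition at $f$ and also at its parent. Write $M_{\downarrow f}$ for the gluing of the subtree rooted at $f$. By Lemma 5, $(M_{\downarrow f},\bar x_f\bar z_f)$ has the type occurring in $\mu_f$.

Any two of the nonempty sets $J(f)$ are nested or disjoint, so there are fewer than $2k$ of them. The nodes with a given nonempty set form a path. Suppose $f$ and its child $g$ lie on the same path. Then $M_{\downarrow g}\oplus M_f$ maps conservatively to $M_F$, so $\mu_g$ entails $\mu_f$ at $f$. Thus the conditions along each path, read upwards, form a walk.

Call a node *critical* if it is the lowest node of one of these paths or if the walk takes a strict step there. There are at most $n_0$ critical nodes, and they include all the $f_j$. Let $U$ be their image in $K$.

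Now take $F'$ as in the statement. For critical $f$, let $f'$ be the chosen node over the image of $f$. We prove from the leaves upwards that $\bar x'_f$ satisfies the copy of $\mu_f$ at $f'$.

Let $g$ be a relevant child of $f$. On the path of $g$, let $c$ be the highest critical node at or below $g$. The walk from $(c,\mu_c)$ to $(f,\mu_g)$ has no strict step. Its ends therefore have equivalent tokens in $K$, and their copies at $c'$ and $f'$ are equivalent in $F'$. By the induction hypothesis for $c$, the tuple $\bar x'_g$ satisfies the copy of $\mu_g$ at $f'$.

Write $\bar z'_g$ and $\bar z'_f$ for the copies of $\bar z_g$ and $\bar z_f$ in $M_{f'}$. For each relevant child $g$, glue $M_{\downarrow g}$ to $M_{F'}$ along $\bar x_g\bar z_g$ and $\bar x'_g\bar z'_g$. By Lemma 4, the result $E$ is conservative over $M_{F'}$.

Let $B$ be the gluing of $M_f$ with these same structures $M_{\downarrow g}$ along the edges of $F$. Sending $M_f$ to $M_{f'}$ gives a homomorphism $B\to E$ that takes $\bar x_f\bar z_f$ to $\bar x'_f\bar z'_f$. Hence, using Lemma 5 for the first equality,
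$$\mathrm{tp}(M_F,\bar x_f\bar z_f)=\mathrm{tp}(B,\bar x_f\bar z_f)\subseteq\mathrm{tp}(E,\bar x'_f\bar z'_f)=\mathrm{tp}(M_{F'},\bar x'_f\bar z'_f).$$
This completes the induction, including the case of no relevant children. At the root it gives the required inclusion. ∎

Let $t(\bar p)$ be the union of the types of all occurrences of $\bar p$.

**Lemma 10.** *For every nonempty set $X$ of at most $k$ positions of $K$, there are a tree $F$ over $K$ and a map $x:X\to M_F$ such that $\mathrm{tp}(M_F,x(\bar p))=t(\bar p)$ for all tuples $\bar p$ over $X$ of length $1,\dots,k$.*

*Proof.* There are at most $(k+1)^k$ such tuples. The occurrences of each have at most $r$ different types. Choose one occurrence for each tuple and type, and take the union of the sets supplied by Lemma 9. This union has at most $n$ nodes, so it has a lift that is a tree. For every $\bar p$, the type of the occurrence given by this lift contains the types of all occurrences of $\bar p$. It therefore equals $t(\bar p)$. ∎

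**Theorem 1 (Small countermodels).** *There is a computable function $b$ with the following property. Let $\phi$ be a rule sentence over $\tau$ with $w$ variables, none quantified twice, and let $k\ge1$ bound the arities in $\tau$. Let $Q$ be a homomorphism-closed class of finite $\tau$-structures of width at most $k$, with at most $r$ types of each arity up to $k+w$. If $\phi$ has a finite model outside $Q$, then it has one with at most $b(\tau,\phi,k,r)$ elements.*

*Proof.* From a finite model $M\notin Q$, construct $H$ and $K$ as above. Let the elements of $A$ be the equivalence classes of positions of $K$. Its facts are the images of the facts in the substructures at the nodes.

*The structure $A$ satisfies $\phi$.* Each of these substructures maps homomorphically to $A$, so $\psi_0$ holds. The maps are injective because $K$ is $n$-acyclic. An instance of a premise $\alpha$ in $A$ therefore comes from an instance at a node, even if $\alpha$ has repeated variables. Saturation supplies the conclusion at another node, and hence in $A$.

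*The structure $A$ is outside $Q$.* Suppose otherwise. Then there are $D\in Q$, a tree decomposition of $D$ with sets of size at most $k$, and a homomorphism $h:D\to A$. Choose a position $p_d$ in each class $h(d)$.

For each set $\beta$ of the decomposition, apply Lemma 10 to $\{p_d\mid d\in\beta\}$. This gives a structure $E_\beta$ with an element representing each $d\in\beta$. If $\beta$ is empty, take $E_\beta=M$.

For adjacent $\beta,\beta'$, the tuples representing $\beta\cap\beta'$ have equal types. This follows from Lemma 10 if the intersection is nonempty. Otherwise it holds because $M$ maps conservatively to both structures. Glue the $E_\beta$ along these tuples to obtain $E$. By Lemma 5, each $E_\beta$, and hence $M$, maps conservatively to $E$. Every $d\in D$ now names a single element of $E$.

Consider a fact $R(d_1,\dots,d_m)$ of $D$. Its image in $A$ comes from a fact at a node $u$. Take a tree lift of $u$ together with the nodes of $p_{d_1},\dots,p_{d_m}$, which is possible since $n\ge k+1$. Equivalence of positions is preserved, so the resulting occurrence satisfies $R$. Thus $t(p_{d_1},\dots,p_{d_m})$ contains the type of the structure consisting of one $R$-fact on distinct elements.

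The elements $d_1,\dots,d_m$ lie in one set of the decomposition, so their type in $E$ is $t(p_{d_1},\dots,p_{d_m})$. By Lemma 4, adding the fact to $E$ is conservative. Add all facts of $D$ in this way, one at a time. The result receives a homomorphism from $D$, so it belongs to $Q$. It also receives a conservative homomorphism from $M\notin Q$, a contradiction.

*The size of $A$ is computably bounded.* It has at most $w$ elements per node of $K$. Lemma 8 gives computable bounds on $n$ and on the size of the token graph $H$. Run the algorithm of Lemma 7 on all inputs within these bounds, and take the largest output. ∎

## 7 Decidability

The results announced in the introduction now follow by a bounded search.

**Theorem 2.** *Finite satisfiability of specifications is decidable.*

*Proof.* Compute $\phi$ and $Q$ by Lemma 2, and $k$ and $r$ by Lemma 3. Then inspect all structures up to the size given by Theorem 1. ∎

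**Theorem 3.** *Finite equivalence of expressions with dynamic tests and tame operations is decidable, uniformly in the definitions of the operations.*

*Proof.* Combine Lemma 1 with Theorem 2. ∎

Both halves of tameness matter. With MSO definability alone, every first-order sentence defines a test, and Trakhtenbrot's theorem gives undecidability. With Datalog definability alone, every context-free grammar defines an operation. Two such operations agree on finite models iff their grammars generate the same language, which is undecidable.

Under the translation of $\mathsf{PDL}$ into dynamic tests [22], a formula is finitely satisfiable iff it is not finitely equivalent to $\mathtt 0$. So finite satisfiability is decidable for $\mathsf{PDL}$ with any tame program constructs, including loops, intersection, converse and recursive tests.

Theorem 2 also covers guarded negation with least fixed points of guarded relations and unguarded parameters, as in [5], provided no fixed-point variable occurs free under a negation. The negation-free parts of such a formula are tame. In Datalog the parameters become additional arguments, and in $\mathrm{MSO}_2$ one quantifies over prefixed points.

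**Corollary 1.** *It is decidable whether all finite models of a given sentence of guarded negation first-order logic satisfy a given tame Boolean query.*

*Proof.* Name the guarded negations of the sentence from the inside out. This gives a specification whose queries are existential positive. Add the definition $N(x)\leftrightarrow x=x\wedge\neg Q$, conjoin $\exists x\,N(x)$ to its goal, and apply Theorem 2. ∎

Theorem 1 applies without any MSO definition when finite index is available for another reason.

**Corollary 2.** *Let $B$ be a possibly infinite structure of finite signature, with a computable finite bound on the number of orbits of $m$-tuples under its automorphism group. Suppose the finite structures with no homomorphism to $B$ are definable in Datalog. Then it is decidable whether a rule sentence has a finite model whose reduct to the signature of $B$ maps homomorphically to $B$.*

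*Proof.* Let $Q$ consist of the structures whose reducts do not map to $B$. It has bounded width, as in Lemma 3. The images of a tuple under homomorphisms to $B$ form a union of orbits. A gluing maps to $B$ iff these sets for its two sides meet. Hence the union of orbits determines the type, and Theorem 1 applies. ∎

An example is $(\mathbb Q;\ \le,\ \ne,\ x=y\to u\le v)$. Its Datalog program derives $\le$ by reflexivity, transitivity and the conditional constraints, and looks for $x\le y\le x$ with $x\ne y$.

## 8 Conclusion

We have shown that dynamic tests can be combined with all operations common to Datalog and MSO without losing decidability over finite models. The underlying bound on countermodels depends only on the constraints and on the width and index of a homomorphism-closed query.

Three questions are left open. First, can Datalog definability be weakened to preservation under homomorphisms? Second, can greatest fixed points be allowed to recurse through tame operations? Our reduction does not cover this case, and so does not settle finite satisfiability for the whole logic of [5]. Third, how fast must the bound in Theorem 1 grow? An elementary procedure for Theorem 2 is not to be expected, since containment of nested monadically defined queries is already non-elementary [8]. A bound that is elementary in the number of types may still exist.

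## References

[1] V. Bárány and M. Bojańczyk. Finite satisfiability for guarded fixpoint logic. *Information Processing Letters*, 112(10):371–375, 2012.

[2] V. Bárány, B. ten Cate, and L. Segoufin. Guarded negation. *Journal of the ACM*, 62(3), 2015.

[3] V. Bárány, G. Gottlob, and M. Otto. Querying the guarded fragment. *Logical Methods in Computer Science*, 10(2:3), 2014.

[4] B. J. Bednarczyk and M. Swoboda. Towards finite satisfiability of PDL with loops. arXiv:2610.15632, 2026.

[5] M. Benedikt, P. Bourhis, and M. Vanden Boom. A step up in expressiveness of decidable fixpoint logics. In *LICS*, 2016.

[6] M. Bodirsky, S. Knäuer, and S. Rudolph. Datalog-expressibility for monadic and guarded second-order logic. In *ICALP*, 2021. Extended version: arXiv:2010.05677.

[7] M. Bojańczyk. Two-way alternating automata and finite models. In *ICALP*, 2002.

[8] P. Bourhis, M. Krötzsch, and S. Rudolph. Reasonable highly expressive query languages. In *IJCAI*, 2015.

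[9] R. Danecki. Propositional dynamic logic with strong loop predicate. In *MFCS*, pages 573–581, 1984.

[10] D. Danielski and E. Kieroński. Finite satisfiability of unary negation fragment with transitivity. In *MFCS*, 2019. arXiv:1809.03245.

[11] D. Figueira, S. Figueira, and Y. Nakamura. Guarded negation transitive closure logic. arXiv:2501.15303.

[12] F. Gavril. The intersection graphs of subtrees in trees are exactly the chordal graphs. *Journal of Combinatorial Theory, Series B*, 16:47–56, 1974.

[13] S. Göller, M. Lohrey, and C. Lutz. PDL with intersection and converse: satisfiability and infinite-state model checking. *Journal of Symbolic Logic*, 74(1):279–314, 2009.

[14] V. Gutiérrez-Basulto, A. Gutowski, Y. Ibáñez-García, and F. Murlak. Finite entailment of UCRPQs over ALC ontologies. In *KR*, 2022.

[15] B. Herwig and D. Lascar. Extending partial automorphisms and the profinite topology on free groups. *Transactions of the AMS*, 352:1985–2021, 2000.

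[16] J. A. Makowsky. Algorithmic uses of the Feferman–Vaught theorem. *Annals of Pure and Applied Logic*, 126:159–213, 2004.

[17] Y. Nakamura. The equational theory of relational Kleene algebra with graph loop is PSPACE-complete. In *FSCD*, 2026. arXiv:2512.22930.

[18] M. Otto. Highly acyclic groups, hypergraph covers, and the guarded fragment. *Journal of the ACM*, 59(1), 2012.

[19] M. Otto. Acyclicity in finite groups and groupoids. arXiv:1806.08664.

[20] R. Rosati. On the finite controllability of conjunctive query answering in databases under open-world assumption. *Journal of Computer and System Sciences*, 77(3):572–594, 2011.

[21] S. Rudolph and M. Krötzsch. Flag & check: data access with monadically defined queries. In *PODS*, 2013.

[22] I. Sedlár. Kleene algebra with dynamic tests: completeness and complexity. arXiv:2311.06937, 2023.

## A Technical appendix

Lemma 7 is a variant of Otto's covering theorems [18, 19]. We derive the form we need from his theorem on groups. The idea of closing a boundary with a surplus of interior copies also comes from [18].

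### A.1 Two sources of acyclic graphs

Suppose a token graph is obtained from disjoint $n$-acyclic *parts* by adding edges, called *bridges*. Its *contraction* has a node for each part, whose tokens are the equivalence classes of that part, and an edge for each bridge. A bridge induces a partial injection on classes, because distinct tokens at a node of a part are inequivalent.

**Lemma A.1.** *If the contraction is $n$-acyclic, then so is the original graph.*

*Proof.* Let $|U|\le n$, and take a lift $F$ of the set of parts meeting $U$. Keep only the chosen nodes and the simple paths between them.

For each node $f$ of $F$, mark in its part the ends of the bridges used at $f$. If $f$ is a chosen node, also mark the members of $U$ in that part. Distinct edges at $f$ lead to distinct chosen nodes other than $f$, so there are at most $n$ marks.

Replace $f$ by a lift of its marks, and attach the bridges at the chosen nodes of that lift. The result is a forest. If two tokens at nodes of $U$ are equivalent, a simple path of $F$ takes the class of one to the class of the other. In each part along this path, the entering and leaving tokens are equivalent and lie at marked nodes. They remain equivalent in the replacing lift. ∎

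For a group $G$ generated by $I$ and for $\alpha\subseteq I$, let $G[\alpha]$ be the subgroup generated by $\alpha$. By a *coset* we mean a set $gG[\alpha]$.

**Theorem A.2 (Otto [18]).** *For every finite set $I$ and every $N$, there is a finite group $G$, generated by the elements of $I$ as distinct involutions, such that:*

1. *$G[\alpha]\cap G[\beta]=G[\alpha\cap\beta]$ for all $\alpha,\beta\subseteq I$;*
2. *there is no cyclic sequence of $\ell$ cosets, $3\le\ell\le N$, in which every two consecutive cosets meet and no three consecutive cosets have a common element.*

**Lemma A.3.** *Take such a group with $N\ge\max(3,n2^{|I|})$. Give each node of its Cayley graph a copy of a finite token set $P$. Choose $\alpha_p\subseteq I$ for each $p\in P$, and let the edge $g\to gs$ act as the identity on $\{p\mid s\in\alpha_p\}$. This token graph is $n$-acyclic.*

*Proof.* Three pairwise intersecting cosets have a common element, by (2). Nonempty intersections of cosets are cosets, by (1). By induction, every family of pairwise intersecting cosets has a common element.

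Let $U$ be nonempty with $|U|\le n$. There are at most $N$ cosets meeting $U$, and their intersection graph is chordal by (2). Its maximal cliques can therefore be arranged in a tree so that those containing any given coset form a subtree [12]. Label each clique by a common element of its cosets. Attach each $u\in U$ as a new leaf to a clique that includes all cosets containing $u$. These leaves are the chosen nodes.

For adjacent labels $g,g'$, property (1) gives a least $\alpha$ with $g^{-1}g'\in G[\alpha]$. Replace their edge by a path from $g$ to $g'$ using generators in $\alpha$, contracting it if $g=g'$. If two members of $U$ lie in one coset of $G[\alpha_p]$, then so do all labels between their leaves. The resulting path thus uses only generators in $\alpha_p$, and it carries $p$. ∎

### A.2 Proof of Lemma 7

A *block* for $v$ is a finite $n$-acyclic graph over $H$ with a root over $v$. A *gap* is a pair $(u,\lambda)$, where $\lambda$ leaves the image of $u$ but no edge over $\lambda$ leaves $u$. The *load* of the gap is the set of root tokens that are equivalent to a token at $u$ in the domain of $\lambda$.

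We prove by downward induction on $j\ge-1$ that every node of $H$ has a block whose loads all have size at most $j$. For large $j$, a single node suffices. For $j=-1$ there are no gaps, and the component of the root is the required cover. It can then be found by exhaustive search, since $n$-acyclicity is witnessed by finitely many finite lifts.

Suppose $j\ge0$ and that blocks $A_v$ with loads of size at most $j$ are given. A *kind* is a pair $(v,S)$, where $S$ is a sequence of $j$ distinct tokens at $v$. The *exits* of this kind are the gaps of $A_v$ whose load consists of the entries of $S$. An exit $(u,\lambda)$ takes $S$ to a sequence $S'$ at the target $v'$ of $\lambda$. We call $(v',S')$ its *target kind*.

**Claim.** *For each kind $(v,S)$, there is a block for $v$ in which no load contains all entries of $S$.*

The claim completes the induction. For each gap of $A_v$ with a load of size $j$, enumerate the load and attach, by the missing edge, a fresh block supplied by the claim for the target kind. The contraction is a tree, so the result is $n$-acyclic and equivalence within each part is unchanged. A root token reaches an attached block only through its bridge. The load of every new gap is therefore a proper subset of the old load of that bridge.

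*Proof of the claim.* Let $m\ge1$ bound the total number of exits, counted separately for each kind.

*Step 1: a surplus of roots.* Fix a kind $\theta=(v,S)$. Give its exits $e$ disjoint sets $I_e$ of $m$ generators, and take a group $G_\theta$ on their union as in Lemma A.3. Take a copy $gA_v$ of $A_v$ for each $g\in G_\theta$.

For each exit $e=(u,\lambda)$ and each $s\in I_e$, add *auxiliary edges* from $gu$ to $(gs)u$, acting as the identity on the domain of $\lambda$. The resulting token graph $D_\theta$ is $n$-acyclic, by Lemmas A.1 and A.3.

A *port* of $D_\theta$ is an exit $e$ together with a coset of $G_\theta[I_e]$. There are $|G_\theta|$ roots in $D_\theta$, but at most $|G_\theta|/m$ ports for each exit.

*Step 2: closing the ports.* Take disjoint copies of the graphs $D_\theta$ so that every kind has the same number $L$ of roots. There are at most $L$ ports altogether. For each port, with exit $(u,\lambda)$, choose one $g$ in its coset. Add a bridge over $\lambda$ from $gu$ to a root of the target kind. The count allows us to use no root twice.

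Contract the copies of the $D_\theta$, and keep a component containing the kind required in the claim. Since free groups are residually finite, this component has a finite connected covering graph $Y$ of girth greater than $n^2+4$. Replace the nodes and edges of $Y$ by copies of the corresponding parts and bridges, and call the result $K'$. Each port still has one bridge, and each root receives at most one.

*Step 3: acyclicity.* In a part of kind $(v,S)$, every exit carries all of $S$. So all copies of each entry of $S$ form one class. Call these $j$ classes *global*. Every bridge takes the global classes to the global classes, in order.

A nonglobal class carried by an incoming bridge contains a root token outside $S$. No exit of this kind carries that class. It is therefore confined to one copy of $A_v$, and no other bridge carries it. Consequently, equivalent nonglobal tokens of $Y$ are joined by a path of length at most two that carries them.

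Given at most $n$ nodes of $Y$, take the union of the paths of length at most two between them. By the girth bound, there is at most one such simple path for each pair. The union thus has fewer than $n^2$ edges and is a forest. Extend it to a spanning tree of $Y$. This tree preserves the nonglobal equivalences at the given nodes and carries all global tokens, so it is a lift. Hence $Y$ is $n$-acyclic, and so is $K'$ by Lemma A.1.

*Step 4: removing the auxiliary edges.* For each port, with exit $(u,\lambda)$, connect every $gu$ in its coset to the port's target root by an edge over $\lambda$. Delete the auxiliary edges. Token equivalence is unchanged. In any lift, an auxiliary edge can be replaced by two edges through a new node over that root. We have thus obtained an $n$-acyclic graph over $H$. Root it at a root of the required kind.

Suppose one of its gaps carried all $j$ global classes. Inside its copy of a block, of kind $(v',S')$, its load would contain $S'$. Since these loads have size at most $j$, the gap would be an exit. But all exits have been filled. This proves the claim, and with it Lemma 7. ∎
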